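\documentclass[12pt]{article}
\usepackage{amsmath,amsthm,amssymb}

\newtheorem{theorem}{Theorem}
\newtheorem{definition}{Definition}[section]
\newtheorem{lemma}{Lemma}[section]
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb{R}}
\newcommand{\E}{\mathcal{E}}
\newcommand{\Pos}{\mathcal{P}}
\newcommand{\eps}{\varepsilon}

\begin{document}

\title{\bf A direct construction of nonnegative solutions for a thin
film equation with convection}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We give a short proof of the theorem of Chugunova, Pugh, and Taranets
that the equation for a liquid film on a rotating cylinder has
nonnegative weak solutions for all time, with at most linear growth
of the squared $H^1$ norm. The flux law is divided by the mobility
and then projected onto trigonometric polynomials. The resulting
ordinary differential equation satisfies both the energy identity and
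the entropy identity exactly. Its solutions are therefore positive
and global, and a single limit gives the theorem. The proof uses no
regularization of the mobility, no existence theory for parabolic
equations, and no Schauder estimates.
\end{abstract}

\textbf{keywords:} thin film equation, coating flows, convection,
Galerkin method, entropy

\section{Introduction}

A viscous film that coats a rotating horizontal cylinder is carried
around by the wall, pulled down by gravity, and smoothed by surface
tension. Moffatt \cite{Moff} modelled the first two effects.
Pukhnachov \cite{Pukh} included the third and obtained the equation
\begin{equation}\label{pukh}
h_t+\left(h-\tfrac{\mu}{3}h^3\cos x\right)_x
+\tfrac{\chi}{3}\left(h^3(h_x+h_{xxx})\right)_x=0
\end{equation}
for the thickness $h$ at angle $x$, where $\mu$ measures gravity and
$\chi$ surface tension. This model belongs to the family
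\begin{equation}\label{main}
h_t+\left(|h|^3(a_0h_{xxx}+a_1h_x+a_2w'(x))\right)_x+a_3h_x=0,
\qquad a_0>0,
\end{equation}
with $w$ periodic. The family includes long-wave unstable equations
($a_1>0$).

Such equations have no maximum principle. For
$h_t+(|h|^nh_{xxx})_x=0$, Bernis and Friedman \cite{BF} obtained
nonnegative solutions from two integral quantities, an energy and an
entropy. Chugunova, Pugh, and Taranets \cite{CPT} proved that
(\ref{main}) has a nonnegative weak solution for all time whenever the
initial data have finite energy and entropy. They regularize the
mobility $|h|^3$ with two parameters and solve the regularized problem
by Eidelman's theory \cite{Ed}. A nonlinear Gr\"onwall argument gives
short-time bounds. The parameters are then removed one after the
other, and the construction is restarted at a sequence of times that
is shown not to accumulate.

Related equations have been treated with one regularizing parameter
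\cite{NS,MST}, still relying on \cite{Ed} for existence, continuation,
and interior regularity. The usual Galerkin method \cite{Gr,EG} starts
from ordinary differential equations, but the test function that
produces the entropy is not in the Galerkin space. It therefore needs
a regularized mobility and a second limit. The recent relaxation
approximation of \cite{BJLR} keeps the energy, but its authors report
that the entropy argument is not available for it.

In this paper we prove the theorem of \cite{CPT} with a Galerkin
method that keeps both quantities. For positive $h$, write
(\ref{main}) as
\begin{equation}\label{system}
h_t+J_x+a_3h_x=0,\qquad \frac{J}{h^3}=p(h)_x,\qquad
p(h):=a_0h_{xx}+a_1h+a_2w .
\end{equation}
The energy identity comes from multiplying the second equation by $J$,
and the entropy identity from multiplying it by $h_x$. Both
multipliers are \emph{linear} in the unknowns $(h,J)$, so both remain
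admissible when $h$ and $J$ are trigonometric polynomials of degree at
most $N$. The energy keeps the approximate solution bounded, the
entropy keeps it positive, and we let $N\to\infty$.

The definition of solution in \cite{CPT} also requires classical
smoothness where $h>0$. We obtain this from one $L^2$ estimate for
time differences, in place of Schauder theory. The additional
regularity theorem of \cite{CPT} is deduced directly from the limit
equation. Apart from textbook analysis, the paper is self-contained.

The closest precedent for our approximation is numerical. If $h$ is
piecewise linear and $J$ piecewise constant, averaging $J/h^3$ over a
cell produces the harmonic-mean mobility of the entropy-consistent
schemes of Zhornitskaya and Bertozzi \cite{ZB} and Gr\"un and Rumpf
\cite{GR}. Gess, Gvalani, Kunick, and Otto \cite{GGKO} derive that
discretization from the gradient flow structure, whose dissipation is
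$\int J^2/h^3$. Our approximation is a Fourier counterpart of these
schemes, which we have not seen elsewhere. Its advantage is that
trigonometric polynomials are closed under differentiation. No mass
lumping or discrete derivatives are needed, the term $a_3h_x$ is
treated exactly, and there are no consistency errors to estimate.

Finally, the quantities that we estimate are all known. The entropy
and its use for positivity come from \cite{BF}. Control of the
unstable term by the mass follows \cite{BP98,CPT}. The integrations by
parts behind Theorem~\ref{Th2} are those of \cite{BBD,BP96}.

\section{Long-time existence and regularity of solutions}

Let $\Omega$ be the interval $(-a,a)$ with its endpoints identified,
and let $Q_T=\Omega\times(0,T)$. All function spaces on $\Omega$ are
periodic, which accounts for the boundary conditions. We write
$\|\cdot\|$ for the $L^2$ norm in $x$, and $h(t)$ for $h(\cdot,t)$.
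The problem is
\[
(\mathrm P)\qquad
h_t+\left(|h|^3p(h)_x\right)_x+a_3h_x=0\ \text{ in }Q_T,
\qquad h(0)=h_0\ge0,
\]
where $a_0>0$, $a_1,a_2,a_3\in\R$, and $w\in C^2(\Omega)$. Its energy
is
\[
\E(h)=\tfrac12\int_\Omega\left(a_0h_x^2-a_1h^2-2a_2wh\right)dx .
\]
We use the notion of solution of \cite[Definition 3.1]{CPT}.

\begin{definition}\label{def}
Let $\Pos=\{(x,t)\in\overline Q_T:\ t>0,\ h(x,t)\ne0\}$. We call $h$ a
generalized weak solution of $(\mathrm P)$ on $Q_T$ if $h(0)=h_0$,
\begin{align}
&h\in C^{1/2,1/8}_{x,t}(\overline Q_T)\cap L^\infty(0,T;H^1(\Omega)),
\quad h_t\in L^2(0,T;(H^1(\Omega))'),\label{d1}\\
&h\in C^{4,1}_{x,t}(\Pos),\quad |h|^{3/2}p(h)_x\in L^2(\Pos),\label{d2}
\end{align}
and, for every $\phi\in C^1(\overline Q_T)$,
\begin{equation}\label{d3}
\int_0^T\langle h_t,\phi\rangle\,dt
=\iint_{\Pos}|h|^3p(h)_x\,\phi_x\,dxdt+a_3\iint_{Q_T}h\,\phi_x\,dxdt .
\end{equation}
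\end{definition}

By (\ref{d1}), the initial data are attained uniformly.

\begin{theorem}[Existence]\label{Th1}
Suppose that $0\le h_0\in H^1(\Omega)$ and
$\int_\Omega h_0^{-1}dx<\infty$. Then there is a nonnegative function
$h$ on $\Omega\times[0,\infty)$ which, for every $T>0$, is a
generalized weak solution on $Q_T$, belongs to $L^2(0,T;H^2(\Omega))$,
and satisfies
\begin{align}
\E(h(T))+\iint_{\Pos}h^3\,(p(h)_x)^2\,dxdt&\le\E(h_0)+KT,\label{energy}\\
\tfrac{a_0}{4}\|h(T)\|_{H^1}^2&\le\E(h_0)+KT+K_0 .\label{growth}
\end{align}
Here, with $M=\int_\Omega h_0\,dx$ and $b=\max\{a_0+a_1,0\}$,
\[
K=|a_2a_3|\,\|w'\|_\infty M,\qquad
K_0=|a_2|\,\|w\|_\infty M
+M^2\Bigl(\frac{b^{3/2}}{\sqrt{a_0}}+\frac{b}{2|\Omega|}\Bigr).
\]
Moreover, $\int_\Omega h(t)^{-1}dx<\infty$ for every $t$, and
$\min_\Omega h(t)>0$ for almost every $t$.
\end{theorem}

This contains the short-time and long-time existence theorems and the
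$H^1$ bound of \cite[Theorems 1 and 3, Lemma 4.2]{CPT}. We do not need
the H\"older continuity of $w''$ or the compatibility conditions on
derivatives of $h_0$ that are assumed there. The next statement is
\cite[Theorem 2]{CPT}, on an arbitrary time interval.

\begin{theorem}[Regularity]\label{Th2}
Suppose in addition that $\int_\Omega h_0^{\alpha-1}dx<\infty$, where
$-1/2<\alpha<1$. Then, for every $T>0$, the solution of
Theorem~\ref{Th1} satisfies
\[
h^{\frac{\alpha+2}{2}}\in L^2(0,T;H^2(\Omega)),\qquad
h^{\frac{\alpha+2}{4}}\in L^4(0,T;W^1_4(\Omega)).
\]
\end{theorem}

\subsection{Approximate problem}

Let $X_N$ be the space of real trigonometric polynomials on $\Omega$
of degree at most $N$, and let $X_N^+$ be its open subset of strictly
positive functions. Problem $(\mathrm P_N)$ is to find $h(t)\in X_N^+$
and $J(t)\in X_N$ with
\begin{align}
&h_t+J_x+a_3h_x=0,\qquad h(0)=h_{0,N},\label{G1}\\
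&\int_\Omega\frac{J\varphi}{h^3}\,dx=\int_\Omega p(h)_x\,\varphi\,dx
\qquad\text{for all }\varphi\in X_N.\label{G2}
\end{align}
Here $h_{0,N}=F_N*h_0$, where $F_N\in X_N$ is the Fej\'er kernel with
integral one. Since $F_N>0$ almost everywhere and $M>0$, we have
$h_{0,N}\in X_N^+$. Also,
\begin{equation}\label{data}
\int_\Omega h_{0,N}\,dx=M,\qquad h_{0,N}\to h_0\ \text{in }H^1(\Omega),
\qquad\int_\Omega\frac{dx}{h_{0,N}}\le\int_\Omega\frac{dx}{h_0},
\end{equation}
the last by Jensen's inequality.

For $h\in X_N^+$, the left side of (\ref{G2}) is an inner product on
$X_N$ that depends smoothly on $h$. Hence (\ref{G2}) determines $J$ as
a smooth function of $h$, and (\ref{G1}) is an ordinary differential
equation in $X_N^+$. It has a unique maximal solution, whose mass is
$M$.

The whole construction rests on the following two identities. Taking
$\varphi=J$ in (\ref{G2}) gives
\begin{equation}\label{idE}
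\frac{d}{dt}\E(h)=\int_\Omega p(h)(J_x+a_3h_x)\,dx
=-\int_\Omega\frac{J^2}{h^3}\,dx-a_2a_3\int_\Omega w'h\,dx .
\end{equation}
Taking $\varphi=h_x$ gives
\begin{equation}\label{idS}
\begin{split}
\frac{d}{dt}\int_\Omega\frac{dx}{2h}
&=\int_\Omega\frac{J_x+a_3h_x}{2h^2}\,dx
=\int_\Omega\frac{Jh_x}{h^3}\,dx\\
&=-a_0\|h_{xx}\|^2+\int_\Omega(a_1h_x+a_2w')h_x\,dx .
\end{split}
\end{equation}

Positivity, both of the approximations and of their limit, will come
from the implication
\begin{equation}\label{pos}
0\le u\in C^1(\Omega),\quad\int_\Omega\frac{dx}{u}<\infty
\qquad\Longrightarrow\qquad\min_\Omega u>0 .
\end{equation}
It holds because a zero at $x_0$ would force $u(x)\le C|x-x_0|$.

\subsection{A priori estimates}

We state three lemmas and prove them in Appendix~\ref{AppA}. The first
collects the consequences of (\ref{idE}) and (\ref{idS}). Constants
$C_T$ depend on $T$ and the data, but not on $N$.

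\begin{lemma}\label{L1}
The solution $(h_N,J_N)$ of $(\mathrm P_N)$ exists for all $t\ge0$.
For every $T\ge0$,
\begin{align}
&\E(h_N(T))+\iint_{Q_T}\frac{J_N^2}{h_N^3}\,dxdt\le\E(h_{0,N})+KT,
\label{e1}\\
&\tfrac{a_0}{4}\|h_N(T)\|_{H^1}^2\le\E(h_{0,N})+KT+K_0,\label{e2}\\
&\sup_{t\le T}\int_\Omega\frac{dx}{h_N(t)}
+\iint_{Q_T}h_{N,xx}^2\,dxdt\le C_T,\label{e3}\\
&\|h_N\|_{C^{1/2,1/8}_{x,t}(\overline Q_T)}\le C_T.\label{e4}
\end{align}
\end{lemma}

The other two lemmas concern the limit equation alone.

\begin{lemma}\label{L2}
Let $R$ be a bounded open rectangle in the $(x,t)$ plane. Let $h$ be
continuous and positive on $\overline R$, with
$h_x,h_{xx},h_{xxx}\in L^2(R)$. If $h$ solves (\ref{main}) in the
sense of distributions on $R$, then $h\in C^{4,1}_{x,t}(R)$.
\end{lemma}

The last lemma is needed only for Theorem~\ref{Th2}.

\begin{lemma}\label{L3}
Let $h\in L^2(0,T;H^2(\Omega))$ be any generalized weak solution with
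$\min_\Omega h(t)>0$ for almost every $t$. If $-1/2<\alpha<1$ and
$\int_\Omega h_0^{\alpha-1}dx<\infty$, then
\[
\iint_{Q_T}\left(h^\alpha h_{xx}^2+h^{\alpha-2}h_x^4\right)dxdt<\infty .
\]
\end{lemma}

\subsection{Proof of existence and regularity}

\begin{proof}[Proof of Theorem~\ref{Th1}]
Put $g_N=J_Nh_N^{-3/2}$. By Lemma~\ref{L1}, the Arzel\`a--Ascoli
theorem, and a diagonal argument, there is a subsequence along which,
for every $T$,
\[
h_N\to h\ \text{ uniformly on }\overline Q_T,\qquad
h_{N,xx}\rightharpoonup h_{xx},\quad g_N\rightharpoonup g
\ \text{ in }L^2(Q_T).
\]
By (\ref{e2}), also $h_N(t)\rightharpoonup h(t)$ in $H^1(\Omega)$ for
every $t$. Thus $h\ge0$, $h(0)=h_0$,
$h\in C^{1/2,1/8}_{x,t}(\overline Q_T)\cap L^2(0,T;H^2(\Omega))$, and
(\ref{growth}) holds. Weak lower semicontinuity in (\ref{e1}) gives
\begin{equation}\label{limE}
\E(h(T))+\iint_{Q_T}g^2\,dxdt\le\E(h_0)+KT .
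\end{equation}
Since $J_N\rightharpoonup h^{3/2}g$ in $L^2(Q_T)$, equation (\ref{G1})
gives
\begin{equation}\label{limit}
h_t+(h^{3/2}g+a_3h)_x=0\quad\text{in }L^2(0,T;(H^1(\Omega))').
\end{equation}
In particular, (\ref{d1}) holds.

Next we identify $g$. By (\ref{e3}) and Fatou's lemma,
$\int_\Omega h(t)^{-1}dx<\infty$ for every $t$. For almost every $t$
we have $h(t)\in H^2(\Omega)\subset C^1(\Omega)$. By (\ref{pos}), the
open set
\[
I=\{t>0:\ \min\nolimits_\Omega h(t)>0\}
\]
therefore has full measure in $(0,\infty)$. Take
$\xi\in C_c^\infty(I)$ and a trigonometric polynomial $\varphi$. For
large $N$, (\ref{G2}) yields
\[
\iint g_Nh_N^{-3/2}\,\varphi(x)\xi(t)\,dxdt
=-\iint p(h_N)\,\varphi'(x)\xi(t)\,dxdt .
\]
On $\Omega\times\operatorname{supp}\xi$ we have
$h_N^{-3/2}\to h^{-3/2}$ uniformly and $p(h_N)\rightharpoonup p(h)$ in
$L^2$, so the same identity holds for $g$ and $h$. Hence, for almost
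every $t$, the function $gh^{-3/2}$ and the distribution $p(h)_x$ have
the same Fourier coefficients. That is,
\begin{equation}\label{ident}
h(t)\in H^3(\Omega)\quad\text{and}\quad g=h^{3/2}p(h)_x
\qquad\text{for almost every }t .
\end{equation}
As $\Pos$ has full measure in $Q_T$, (\ref{limE}) and (\ref{limit})
now give (\ref{energy}), (\ref{d3}), and the second part of
(\ref{d2}).

Finally, (\ref{ident}) shows that
$a_0h_{xxx}=gh^{-3/2}-a_1h_x-a_2w'$ is square integrable on every
compact rectangle in $\{h>0,\ t>0\}$. Lemma~\ref{L2} then gives
$h\in C^{4,1}_{x,t}(\Pos)$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{Th2}]
For almost every $t$, the function $h(t)$ is positive and in
$H^2(\Omega)$. At such times,
\[
\bigl|(h^{\frac{\alpha+2}{2}})_{xx}\bigr|^2
+\bigl|(h^{\frac{\alpha+2}{4}})_x\bigr|^4
\le C\left(h^\alpha h_{xx}^2+h^{\alpha-2}h_x^4\right).
\]
Since $h$ is bounded on $Q_T$, the claim follows from Lemma~\ref{L3}.
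\end{proof}

\appendix

\section{Proofs of the a priori estimates}\label{AppA}

\begin{proof}[Proof of Lemma~\ref{L1}]
We drop the index $N$ from $h_N$ and $J_N$, and work first on the
maximal interval of existence $[0,T^*)$. Since $h$ is positive with
mass $M$, the last term of (\ref{idE}) is at most $K$. Integration
gives (\ref{e1}).

The function $u=(h-M/|\Omega|)_+$ vanishes somewhere on the circle and
satisfies $0\le u\le h$. Hence
$\|u\|_\infty^{3/2}\le\frac12\int_\Omega|(u^{3/2})_x|\,dx
\le M^{1/2}\|h_x\|$, and so
\[
\|h\|^2\le M\|h\|_\infty\le M^2/|\Omega|+M^{4/3}\|h_x\|^{2/3}.
\]
Young's inequality gives
$\frac b2M^{4/3}\|h_x\|^{2/3}
\le\frac{a_0}4\|h_x\|^2+b^{3/2}a_0^{-1/2}M^2$. Therefore
\[
\tfrac{a_0}2\|h\|_{H^1}^2
=\E(h)+\tfrac{a_0+a_1}2\|h\|^2+a_2\int_\Omega wh\,dx
\le\E(h)+\tfrac{a_0}4\|h_x\|^2+K_0 ,
\]
and (\ref{e2}) follows from (\ref{e1}). In turn, (\ref{e2}) bounds the
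last integral in (\ref{idS}). Integrating (\ref{idS}) and using
(\ref{data}) gives (\ref{e3}).

Suppose that $T^*<\infty$. The bounds just proved confine $h(t)$, for
all $t<T^*$, to a set
\[
\Bigl\{u\in X_N:\ u\ge0,\ \ \|u\|_{H^1}\le C,\ \
\int_\Omega u^{-1}dx\le C\Bigr\}.
\]
This set is closed by Fatou's lemma, hence compact, and it lies in
$X_N^+$ by (\ref{pos}). A maximal solution with finite lifespan must
leave every compact subset of $X_N^+$. Thus $T^*=\infty$.

It remains to prove (\ref{e4}). The uniform bound and the H\"older
bound in $x$ follow from (\ref{e2}). By (\ref{e1}) and (\ref{e2}), the
flux $q=J+a_3h$ satisfies $\|q\|_{L^2(Q_T)}\le C_T$. For
$0\le t_1<t_2\le T$ and $v=h(t_2)-h(t_1)$, equation (\ref{G1}) gives
\[
\|v\|^2=\int_{t_1}^{t_2}\!\!\int_\Omega q\,v_x\,dxdt
\le C_T(t_2-t_1)^{1/2}.
\]
Since $v$ has mean zero,
$\|v\|_\infty^2\le2\|v\|\,\|v_x\|\le C_T(t_2-t_1)^{1/4}$.
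\end{proof}

\begin{proof}[Proof of Lemma~\ref{L2}]
We have $h_t+q_x=0$ with $q=h^3p(h)_x+a_3h\in L^2(R)$. The main step
is to show that
\begin{equation}\label{claim}
q_t,\ q_x,\ q_{xx},\ q_{xxx},\ q_{xxxx}\in L^2_{loc}(R).
\end{equation}
Fix $\zeta\in C_c^\infty(R)$ with $0\le\zeta\le1$, and work on an open
rectangle $R'\Subset R$ that contains its support. For small $\tau>0$
let
\[
\tilde h(x,t)=h(x,t+\tau),\qquad
v(x,t)=\frac1\tau\int_t^{t+\tau}q(x,s)\,ds .
\]
Then $v_x=-(\tilde h-h)/\tau$ and $v_t=(q(t+\tau)-q(t))/\tau$, so
$v_t$ and the first four $x$-derivatives of $v$ are in $L^2(R')$.
Subtracting the formulas for $q$ at the two times gives
\begin{equation}\label{veq}
v_t=-\tilde h^3(a_0v_{xxxx}+a_1v_{xx})-Bv_x,\qquad
B=(\tilde h^2+\tilde hh+h^2)\,p(h)_x+a_3 .
\end{equation}
Both $v$ and $B$ are bounded in $L^2(R')$ uniformly in $\tau$. The
constants below do not depend on $\tau$.

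For an integer $k\ge1$ and $u\in H^2$, integration by parts gives
$\|\zeta^ku_x\|^2\le\|\zeta^{k-1}u\|
\,(\|\zeta^{k+1}u_{xx}\|+C\|\zeta^ku_x\|)$. Hence, for any $\eps>0$,
\begin{equation}\label{interp}
\|\zeta^ku_x\|\le\eps\|\zeta^{k+1}u_{xx}\|+C_\eps\|\zeta^{k-1}u\| .
\end{equation}
Set $n_j(t)=\|\zeta^j\partial_x^jv\|$ and
$y(t)=\|\zeta^4v_{xx}\|^2+\|\zeta^2v\|^2$. By (\ref{interp}),
$n_j\le\eps n_{j+1}+C_\eps n_{j-1}$ for $j=1,2,3$. Induction on $j$
replaces $n_{j-1}$ here by $n_0$, so
\begin{equation}\label{nj}
n_1+n_2+n_3\le\eps n_4+C_\eps n_0 .
\end{equation}
Taking $k=3$ and $u=v$ in (\ref{interp}) also gives
$\|\zeta^4v_x\|_\infty\le\int|(\zeta^4v_x)_x|\,dx\le C\sqrt y$.

Differentiating $y$, which is justified by mollifying $v$, we find
\[
\tfrac12y'\le\int v_t\left[(\zeta^8v_{xx})_{xx}+\zeta^4v\right]dx
+C(n_0^2+n_2^2).
\]
By the product rule and by (\ref{veq}),
\begin{align*}
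(\zeta^8v_{xx})_{xx}+\zeta^4v&=\zeta^4(\zeta^4v_{xxxx}+r_1),
&\|r_1\|&\le C(n_0+n_2+n_3),\\
\zeta^4v_t&=-a_0\tilde h^3\zeta^4v_{xxxx}+r_2,
&\|r_2\|&\le C(n_2+\|B\|\sqrt y).
\end{align*}
Since $\tilde h$ lies between two positive constants, Young's
inequality and (\ref{nj}) give, for some $c>0$,
\[
y'+c\,n_4^2\le C\|v\|^2+C\|B\|^2y .
\]
The time integrals of $\|v\|^2$ and $\|B\|^2$ are bounded, and $y$
vanishes initially. Gr\"onwall's lemma therefore bounds $\sup y$ and
$\int n_4^2\,dt$. By (\ref{nj}) and the formula for $\zeta^4v_t$, the
functions $\zeta^j\partial_x^jv$ ($j\le4$) and $\zeta^4v_t$ are then
bounded in $L^2(R')$. As $v\to q$ in $L^2(R')$ when $\tau\to0$, and
$\zeta$ is arbitrary, (\ref{claim}) follows.

By (\ref{claim}) and Lemma~\ref{B1} applied to $\zeta q$, the functions
$q$ and $q_x=-h_t$ are continuous. Also
$\partial_t\partial_x^jh=-\partial_x^{j+1}q\in L^2_{loc}(R)$ for
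$j\le3$. Thus $h$ is locally continuous in time with values in
$H^3\subset C^2$, and $h_x$ and $h_{xx}$ are continuous. Finally, the
right side of
\[
a_0h_{xxx}=(q-a_3h)h^{-3}-a_1h_x-a_2w'
\]
is continuous together with its $x$-derivative. Hence $h_{xxx}$ and
$h_{xxxx}$ are continuous.
\end{proof}

\begin{proof}[Proof of Lemma~\ref{L3}]
For positive $u\in H^2(\Omega)$ and $\alpha<1$, integration by parts
gives
$\frac{1-\alpha}3\int_\Omega u^{\alpha-2}u_x^4\,dx
=\int_\Omega u^{\alpha-1}u_x^2u_{xx}\,dx$. By the Cauchy--Schwarz
inequality,
\begin{equation}\label{quartic}
\int_\Omega u^{\alpha-2}u_x^4\,dx
\le\frac9{(1-\alpha)^2}\int_\Omega u^\alpha u_{xx}^2\,dx .
\end{equation}
So it suffices to bound $\iint h^\alpha h_{xx}^2$. This is immediate
for $\alpha\ge0$, because $h$ is bounded. In particular,
$h^{-2}h_x^4\in L^1(Q_T)$.

Now let $-1/2<\alpha<0$. For $\delta,\eta\in(0,1)$ put
\[
\Phi(z)=\int_z^\infty(s-z)\frac{(s+\delta)^\alpha}{(s+\eta)^3}\,ds,
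\qquad\psi(z)=z^3\Phi''(z)=(z+\delta)^\alpha\theta(z)^3,
\]
where $\theta(z)=z/(z+\eta)$. Then $0\le\Phi(z)\le z^{\alpha-1}$. We
apply Lemma~\ref{B2} with $q=h^3p(h)_x+a_3h$. The $a_3$ term
integrates to zero, and for almost every $t$
\[
\int_\Omega\psi(h)h_xh_{xxx}\,dx
=-\int_\Omega\left(\psi(h)h_{xx}^2-\tfrac13\psi''(h)h_x^4\right)dx .
\]
Hence
\begin{multline*}
a_0\iint_{Q_T}\left(\psi(h)h_{xx}^2-\tfrac13\psi''(h)h_x^4\right)dxdt\\
\le\int_\Omega h_0^{\alpha-1}dx
+\iint_{Q_T}\psi(h)h_x(a_1h_x+a_2w')\,dxdt .
\end{multline*}
Fix $\delta$ and let $\eta\to0$. Since $z\theta'=\theta(1-\theta)$,
the functions $\psi$ and $z^2\psi''$ stay uniformly bounded. For $z>0$
they tend to $(z+\delta)^\alpha$ and
$\alpha(\alpha-1)z^2(z+\delta)^{\alpha-2}$. Because $h_{xx}^2$ and
$h^{-2}h_x^4$ are integrable, dominated convergence applies. Writing
$u=h+\delta$ and integrating the last term by parts, we obtain
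\begin{multline*}
a_0\iint_{Q_T}\Bigl(u^\alpha u_{xx}^2
+\tfrac{\alpha(1-\alpha)}3u^{\alpha-2}u_x^4\Bigr)dxdt\\
\le\int_\Omega h_0^{\alpha-1}dx
-\tfrac1{1+\alpha}\iint_{Q_T}u^{1+\alpha}(a_1h_{xx}+a_2w'')\,dxdt .
\end{multline*}
The right side is bounded independently of $\delta$. By
(\ref{quartic}), the left side is at least
$a_0\frac{1+2\alpha}{1-\alpha}\iint(h+\delta)^\alpha h_{xx}^2$, and
the coefficient is positive. Monotone convergence as $\delta\to0$
completes the proof.
\end{proof}

\section{Standard facts from functional analysis}

\begin{lemma}[{\cite[Chapter 1, Theorem 3.1]{LM}}]\label{B1}
If $u\in L^2(0,T;H^4(\R))$ and $u_t\in L^2(0,T;L^2(\R))$, then
$u\in C([0,T];H^2(\R))$.
\end{lemma}

\begin{lemma}\label{B2}
Let $0\le h\in C(\overline Q_T)$ satisfy $h_t+q_x=0$ in the sense of
distributions, with $h_x,q\in L^2(Q_T)$. Then, for every
$\Phi\in C^2([0,\infty))$,
\[
\int_\Omega\Phi(h(T))\,dx-\int_\Omega\Phi(h(0))\,dx
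=\iint_{Q_T}\Phi''(h)\,h_x\,q\,dxdt .
\]
\end{lemma}

\begin{proof}
After $h$ and $q$ are mollified in $x$, this is the chain rule followed
by an integration by parts. The mollifications of $h$ converge
uniformly, and those of $h_x$ and $q$ converge in $L^2(Q_T)$.
\end{proof}

\end{document}
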